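\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{paralist}
\usepackage[colorlinks=true, linkcolor=blue, urlcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cell}{C_4^{(24)}}
\newcommand{\RC}[1]{\mathcal{R}_{\mathbf{0}}(#1)}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
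\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\re}{Re}

\title{On the Dimension and the Topology\\ of the Realization Space of the 24-Cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rastanawi, Sinn \& Ziegler (2021) showed that the realization space of the 24-cell has dimension between $48$ and $52$, and that it is not smoothly embedded. They left open whether it is a topological manifold and whether it is pure. Brysiewicz \& Sinn (2026) computed that the local dimension at the regular realization is $48$.

In this paper we prove that the whole realization space has dimension exactly $48$. Indeed, the complex variety of all point--hyperplane configurations with the incidence pattern of the 24-cell is a local complete intersection of pure dimension $48$. We also prove that the realization space is not a topological manifold at the regular realization, although it is pure in a neighborhood of this point. None of the proofs needs a computer.
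\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{On how many parameters does a convex polytope of a given combinatorial type depend?} For $3$-polytopes, Legendre and Steinitz found the answer: the number of edges plus $6$. In general there is an obvious candidate. A $d$-polytope $P$ is given by $d$ coordinates for each vertex and for each facet, subject to one equation for each vertex-facet incidence. This suggests that its realization space has dimension
\[
\mathrm{NG}(P)=d(f_0+f_{d-1})-f_{0,d-1}.
\]
Robertson \cite{Robertson} asserted that it is always a manifold of this dimension. The universality theorems of Mn\"ev \cite{Mnev} and Richter-Gebert \cite{RG} refute this, by polytopes that are built for the purpose.

Rastanawi, Sinn \& Ziegler \cite{RSZ} examined which of the familiar polytopes behave as Robertson predicted. Their criteria cover all regular polytopes except for the 24-cell $\cell$, for which the ``natural guess'' is $\mathrm{NG}(\cell)=192-144=48$. For its centered realization space they proved
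\[
48\le \dim\RC{\cell}\le 52,
\]
and they showed that this space is not a smooth submanifold of $\R^{192}$ at the regular realizations \cite[Theorems 5.7 and 5.10]{RSZ}. A numerical test bounded the local dimension by $50$ at the regular realization, and by $49$ at one of the realizations of Paffenholz \cite{Paffenholz}. They left open whether the space is a topological manifold, and whether it is pure. Recently Brysiewicz \& Sinn \cite{BS} showed by an exact computer calculation that the local dimension at the regular realization is $48$, also over $\CC$. This controls the components through one point. For the whole space, $52$ has to our knowledge remained the best upper bound.

In this paper we determine the dimension and settle the manifold question. We show that
\begin{compactitem}
\item the realization space has dimension exactly $48$ (Corollary~\ref{cor:dim});
\item indeed, \emph{every} irreducible component of the variety of complex configurations with the incidence pattern of the 24-cell has dimension $48$ (Theorem~\ref{thm:pure});
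\item near a regular realization, the real realization space is pure of dimension $48$ (Theorem~\ref{thm:regular}),
\item but it is \emph{not} a topological manifold there, and not even a mod $2$ homology manifold (Theorem~\ref{thm:nonmanifold}).
\end{compactitem}

For the upper bound we delete the star of a vertex. What remains is a ``cap,'' and the caps form an irreducible variety of dimension $48$ (Section~\ref{sec:caps}). We deduce that on a component of larger dimension the star of each vertex, and of each facet, would have three degrees of freedom while everything else stays fixed. Then we show that two stars that barely touch cannot all move so freely (Section~\ref{sec:dimension}).

The last step uses second-order conditions (Section~\ref{sec:criteria}). These come from rigidity theory, see Connelly \& Whiteley \cite{CW}. They have been applied to polytopes by Adrian-Himmelmann, Winter \& Zhang \cite{AWZ}, and they are the basis of \cite{BS}. The topological result (Section~\ref{sec:negative}) uses Smith theory. The idea of applying this to the symmetries of a realization space is attributed to Mn\"ev, who obtained an obstruction to contractibility; see Holleben \& Yang \cite{HY}. We use it locally.

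One question is only partly answered. Purity over $\CC$ does not exclude that the \emph{real} realization space has lower-dimensional pieces inside the singular locus, like the handle of the Whitney umbrella. We rule these out near the regular realizations, but not everywhere.

\section{Realizations and Configurations}\label{sec:background}

The \emph{centered realization space} $\RC{\cell}\subset\R^{192}$ of \cite{AZ,RSZ} consists of all choices of a vector $\bv\in\R^4$ for each vertex and a vector $\ba\in\R^4$ for each facet such that $\bv^t\ba=1$ for the incident pairs and $\bv^t\ba<1$ for all others. The \emph{standard realization} has the vertices and the facet normals
\begin{equation}\label{eq:standard}
\pm\be_i,\quad \tfrac12(\pm1,\pm1,\pm1,\pm1)\qquad\text{and}\qquad \pm\be_i\pm\be_j\quad(i<j).
\end{equation}
All combinatorial statements below can be read off from these coordinates.

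We refer to the $24$ vertices and the $24$ facets as \emph{nodes}. Each node has six \emph{neighbors}, the nodes incident with it, and these form three \emph{opposite} pairs. Two neighbors that are not opposite are \emph{adjacent}: They are vertices that span an edge, or facets that share a triangle. The node antipodal to $n$ is denoted by $-n$.

\begin{definition}[Configurations]
A \emph{configuration} assigns a point of $\PP^4=\PP(\CC^5)$ to each vertex and a hyperplane to each facet, such that a point lies on a hyperplane if and only if the two nodes are incident. We write $\cX$ for the quasi-projective variety of all configurations.
\end{definition}

We use the same letter for a vertex $v$ and for a vector in $\CC^5$ that represents its point, and likewise for a facet $F$ and a linear form. Thus $\cX$ is cut out of a smooth $192$-dimensional variety by the $144$ equations $F(v)=0$. Via $v=(1,\bv)$ and $F=(1,-\ba)$, the space $\RC{\cell}$ is an open subset of the set of real points of $\cX$. As the 24-cell is self-dual, each statement about $\cX$ remains true if vertices and facets are interchanged.

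\begin{lemma}\label{lem:local}
In any configuration, the four neighbors of a node that remain after deleting two adjacent ones are linearly independent. Hence the linear dependencies among the six neighbors form a $2$-dimensional space, on which the coefficients of any two adjacent neighbors are coordinates.
\end{lemma}

\begin{proof}
By duality we may assume that the node is a facet. The remaining vertices are those of a triangle $u_1u_2u_3$ and one further vertex $u_4$. For $k\le3$, the vertices $u_1,\dots,u_k$ form a face, so some facet contains them but does not contain $u_{k+1}$.
\end{proof}

\section{The Constant Rank and the Index Criteria}\label{sec:criteria}

\begin{definition}[Flexes and stresses]
Fix a configuration and a set $U$ of nodes. Let $\Inc(U)$ be the set of incidences $(v,F)$ with $v\in U$ or $F\in U$.
\begin{compactitem}
\item A \emph{flex} on $U$ is a family of velocities $\dot v\in\CC^5/\langle v\rangle$ and $\dot F\in(\CC^5)^*/\langle F\rangle$ that are zero outside $U$ and satisfy $\dot F(v)+F(\dot v)=0$ for all incidences.
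\item A \emph{stress} on $U$ is a vector $\omega\in\CC^{\Inc(U)}$ with $\sum_{F\ni v}\omega_{vF}F=0$ for all $v\in U$ and $\sum_{v\in F}\omega_{vF}v=0$ for all $F\in U$. We put $\omega_{vF}=0$ outside $\Inc(U)$.
\end{compactitem}
The spaces of flexes and stresses are denoted by $K_U$ and $S_U$, or by $K$ and $S$ if $U$ contains all nodes.
\end{definition}

These spaces are the kernel and the left kernel of the $|\Inc(U)|\times4|U|$ submatrix $J_U$ of the Jacobian matrix $J$ of the incidence equations. Therefore
\begin{equation}\label{eq:count}
\dim K_U-\dim S_U=4|U|-|\Inc(U)|,
\end{equation}
and in particular $\dim K=48+\dim S$. We say that a stress \emph{vanishes at} a node if all its six coefficients there are zero. By Lemma~\ref{lem:local}, a stress on $U$ vanishes at $n\in U$ as soon as its coefficients for two adjacent neighbors of $n$ are zero. We will often propagate zeros by this rule, as in the proof of \cite[Theorem~5.7]{RSZ}.

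For $\omega\in S_U$, $\xi\in K_U$ and $\eta\in K$ we put
\[
Q_\omega(\xi,\eta):=\sum_{(v,F)}\omega_{vF}\big(\dot F_\xi(\dot v_\eta)+\dot F_\eta(\dot v_\xi)\big).
\]
Here the velocities are lifted to vectors and linear forms, with zero lifts for $\xi$ outside $U$. The choice of lifts does not matter. For example, adding $v$ to $\dot v_\eta$ changes the sum by $\sum_F\omega_{vF}\dot F_\xi(v)=-\sum_F\omega_{vF}F(\dot v_\xi)=0$, and the other cases are the same.

\begin{proposition}[The Constant Rank Criterion]\label{prop:constant}
Let $\cY\subset\cX$ be a complex submanifold along which $\dim K_U$ is constant. Then at each $x\in\cY$ we have
\[
Q_\omega(\xi,\eta)=0\qquad\text{for all }\omega\in S_U,\ \xi\in K_U,\ \eta\in T_x\cY .
\]
\end{proposition}

\begin{proof}
We work in affine charts. Take a curve $x(t)$ in $\cY$ with $x(0)=x$ and $x'(0)=\eta$. The spaces $K_U$ form a vector bundle, so $\xi$ extends to a holomorphic family $\xi(t)$ of flexes on $U$. Differentiating $J(x(t))\,\xi(t)=0$ gives
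\[
J(x)\,\xi'(0)+\big(\dot F_\xi(\dot v_\eta)+\dot F_\eta(\dot v_\xi)\big)_{(v,F)}=0 .
\]
Now multiply by $\omega$. The first term drops out, since $\xi'(0)$ is zero outside $U$.
\end{proof}

The second criterion produces real points. It rests on the following lemma of Agrachev \& Sachkov \cite[Chapter~20]{AS}: \emph{Let $q\colon\R^N\to\R^r$ be a homogeneous quadratic map such that for each linear form $\lambda\neq0$ the quadratic form $\lambda\circ q$ is positive definite on some $r$-dimensional subspace. Then $q$ has a zero at which its differential is surjective.}

\begin{proposition}[The Index Criterion; cf.\ {\cite[Chapter~20]{AS}}]\label{prop:index}
Let $x\in\RC{\cell}$, and let $r=\dim S$ at $x$. Assume that for every real stress $\omega\neq0$ the form $Q_\omega$ is positive definite on some $r$-dimensional space of real flexes. Then the realizations at which $J$ has full rank $144$ are dense in a neighborhood of $x$.
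\end{proposition}

\begin{proof}
In this proof all spaces are real. The equations at $x+y\in\R^{192}$ have the form $Jy+q(y)=0$ with $q$ quadratic, and $2\,\omega^tq(y)=Q_\omega(y,y)$. The lemma applies to the induced map $K\to\operatorname{coker}J$, and yields a zero $\xi$ with surjective differential. Let $K'$ be a complement of $K$ in $\R^{192}$. Substitute $y=t\kappa+t^2\kappa'$ with $\kappa\in K$ and $\kappa'\in K'$, and divide by $t^2$. The equations become
\[
J\kappa'+q(\kappa+t\kappa')=0 .
\]
For $t=0$ they have a solution with $\kappa=\xi$, at which the differential with respect to $(\kappa,\kappa')$ is surjective. The implicit function theorem continues it to such solutions for small $t\ne0$. Thus $x$ is a limit of realizations with full rank.

It remains to see that the hypothesis holds at all realizations near $x$. Otherwise there are $x_m\to x$ with unit stresses $\omega_m$ that violate it, and we may assume that these converge to a stress at $x$. Select $144-r$ rows of $J$ that are independent at $x$. Their kernels $\widetilde K_m$ at $x_m$ converge to $K$. So for large $m$ the form $\omega_m^tq$ is positive definite on an $r$-dimensional subspace of $\widetilde K_m$. If the stress space at $x_m$ has dimension $r_m$, then the flex space at $x_m$ has codimension $r-r_m$ in $\widetilde K_m$. It therefore meets that subspace in dimension at least $r_m$, a contradiction.
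\end{proof}

\section{Stars and Caps}\label{sec:caps}

The vertex figure at a vertex $v$ is a $3$-cube. Its faces correspond to the six facets $G\ni v$, and its vertices correspond to the eight vertices adjacent to $v$, which we call \emph{corners}. Together with $v$, these nodes form the \emph{star} $\St(v)$. The star of a facet is defined dually. We abbreviate $K_n=K_{\St(n)}$ and $S_n=S_{\St(n)}$. A star has $15$ nodes and meets $60$ incidences, so \eqref{eq:count} gives
\[
\dim K_n=\dim S_n .
\]

For $G\ni v$ let $w_G$ be the vertex of $G$ opposite to $v$. If $G,G'\ni v$ are adjacent, then their two common corners lie on a third facet $H_{GG'}$, which also contains $w_G$ and $w_{G'}$. The star, the six vertices $w_G$ and the twelve facets $H_{GG'}$ are exactly the $33$ nodes outside $\St(-v)$.

\begin{definition}[Caps]
A \emph{cap} assigns points and hyperplanes of $\PP^4$ to these $33$ nodes, such that all incidences among them hold, the three hyperplanes $G$ through each corner are independent, and the four points on each $H_{GG'}$ are independent. A cap is \emph{proper} if it has no further incidences and the conclusion of Lemma~\ref{lem:local} holds at all nodes of $\St(v)$.
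\end{definition}

We build a cap by choosing, in this order, the point $v$, six hyperplanes through it, each corner on its line, and each $w_G$ on its hyperplane. So the caps form a smooth irreducible variety $\cC$ of dimension $4+18+8+18=48$. The proper caps form an open subset $\cC^\circ$, and by Lemma~\ref{lem:local} forgetting $\St(-v)$ defines a morphism
\[
\pi_v\colon\cX\to\cC^\circ .
\]
The matrix $J_{\St(v)}$ makes sense for every cap. Let $\cC_k\subset\cC$ be the closed set where $\dim S_v\ge k$.

\begin{proposition}[Flexible caps]\label{prop:caps}
We have $\dim\cC_1\le47$ and $\dim(\cC_2\cap\cC^\circ)\le46$.
\end{proposition}

For the proof we move one of the points $w_G$ at a time.

\begin{notation}\label{not:flag}
Fix a facet $G\ni v$. Put $w=w_G$, and let $u_1,\dots,u_4$ be the corners on $G$, in cyclic order and with indices modulo $4$. Let $G_k$ and $H_k$ be the facets that meet $G$ in the triangles $vu_ku_{k+1}$ and $wu_ku_{k+1}$, respectively. Put $w_k=w_{G_k}$ and $L_k=H_{G_{k-1}G_k}$. Let $\bar G$ be the facet opposite to $G$ at $v$, and let $\bar u_k$ be the corner on $\bar G$ adjacent to $u_k$. Thus
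\begin{compactitem}
\item $u_k$ lies on $G,G_{k-1},G_k$ and on $H_{k-1},H_k,L_k$;
\item $G_k$ has the vertices $v,u_k,u_{k+1},\bar u_k,\bar u_{k+1},w_k$;
\item $H_k$ is spanned by $u_k,u_{k+1},w_k,w$, and $L_k$ is spanned by $u_k,\bar u_k,w_{k-1},w_k$.
\end{compactitem}
\end{notation}

If we omit $w$ and $H_1,\dots,H_4$ from the definition of a cap, we get an irreducible variety $\cB$ of dimension $45$. Then $\cC$ is an open subset of the $\PP^3$-bundle over $\cB$ given by the choice of $w$ on $G$. We call the fibers of $\cC\to\cB$ the \emph{$G$-fibers}.

We will eliminate the facets $H_{GG'}$ from the stress equations as follows. If the three facets of this kind through a corner $u$ vanish on a vector $p$, then every $\omega\in S_v$ satisfies the \emph{corner equation}
\begin{equation}\label{eq:corner}
\sum_{G'\ni u,v}\omega_{uG'}\,G'(p)=0 .
\end{equation}

\subsection{An Example}

\begin{lemma}\label{lem:example}
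There is a $G$-fiber that is the complement of four lines in $\PP^3$, is not contained in $\cC_1$, and meets $\cC_2$ in a set of dimension at most $1$.
\end{lemma}

\begin{proof}
We use coordinates $(x_0,x_1,x_2,x_3,z)$ on $\CC^5$. Let $v=(0,0,0,0,1)$, and let the facets through $v$ be $G_{i,\epsilon}=x_0-\epsilon x_i$ for $i=1,2,3$ and $\epsilon=\pm1$. For $s\in\{\pm1\}^3$ we write $\chi=s_1s_2$ and take the corner $u_s=(1,s_1,s_2,s_3,\chi)$. The vertices opposite to $v$ are
\[
w_{1,\epsilon}=(1,\epsilon,0,0,1),\qquad w_{2,\epsilon}=(1,0,\epsilon,0,1),\qquad w_{3,-1}=(1,0,0,-1,2),
\]
and the variable point $w=w_{3,1}=(W,X,Y,W,Z)$ on $G=G_{3,1}$. This gives a cap unless $w$ lies on one of the four lines through adjacent corners of $G$.

\emph{The corner equations.} On $\CC^5/\langle u_s\rangle$ we use the coordinates $y_i=G_{i,s_i}$ and $z_s=z+\chi x_0-s_2x_1-s_1x_2$. The three corners adjacent to $u_s$ lie on the $y_i$-axes, and the three points $w_{i,s_i}$ become
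\[
(0,1,1,1),\qquad(1,0,1,1),\qquad(A_s,B_s,0,Z_s).
\]
Here $(A_s,B_s,Z_s)=(1,1,2+\chi)$ if $s_3=-1$, while for $s_3=1$ we have
\[
A_s=W-s_1X,\qquad B_s=W-s_2Y,\qquad Z_s=Z+\chi W-s_2X-s_1Y .
\]
So the three facets of type $H$ through $u_s$ have the equations
\[
z_s=y_1+y_2,\qquad A_s(z_s-y_3)=Z_sy_1,\qquad B_s(z_s-y_3)=Z_sy_2 .
\]
These have rank $3$ if $Z_s\neq0$, and rank $2$ otherwise. They have a solution $p$ with $(y_1,y_2,y_3)=(A_s,B_s,A_s+B_s-Z_s)$, and these three numbers are the coefficients in \eqref{eq:corner}.

\emph{The five fixed facets.} Let $\omega\in S_v$. At a facet $G_{i,\epsilon}\ne G$, the coefficient of $u_s$ has the form $\sigma_{i,\epsilon}+s_1s_2s_3\,\rho_{i,\epsilon}$. The coefficient of $v$ is then $4\sigma_{i,\epsilon}$ for $i=1,2$, and it is $8\sigma_3+4\rho_3$ for $i=3$, where we drop the index $\epsilon=-1$. The stress equation at $v$ says that $\sigma_{i,\epsilon}=:\sigma_i$ does not depend on $\epsilon$ for $i=1,2$, and that with $\sigma:=\sigma_1+\sigma_2$ we have
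\[
\sigma+2\sigma_3+\rho_3=0,\qquad \omega_{vG}=-4\sigma .
\]
The four corner equations with $s_3=-1$ now read
\[
2\sigma_3+\chi\,(\rho_{1,s_1}+\rho_{2,s_2}+\sigma_3)=0 .
\]
Their sum gives $\sigma_3=0$. Hence $\rho_{1,\pm1}=\rho$ and $\rho_{2,\pm1}=-\rho$ for some $\rho$.

\emph{The facet $G$.} Put $\omega_{wG}=-4\tau$ and $\ell_s=s_1X+s_2Y$. The four corners on $G$ form a basis of this hyperplane, and the stress equation at $G$ gives $\omega_{u_sG}=\chi\sigma+\tau(W+\ell_s+\chi Z)$. So the four corner equations with $s_3=1$ are
\[
A_s(\sigma_1+\chi\rho)+B_s(\sigma_2-\chi\rho)+C_s\big(\chi\sigma+\tau(W+\ell_s+\chi Z)\big)=0,
\]
where $C_s=W-Z$ for $\chi=1$, and $C_s=3W-Z-2\ell_s$ for $\chi=-1$. The half-sums of the two equations with the same $\chi$ are
\begin{align*}
(2W-Z)\,\sigma+(W^2-Z^2)\,\tau&=0,\\
-(2W-Z)\,\sigma+\big((3W-Z)(W-Z)-2(X-Y)^2\big)\,\tau&=0 .
\end{align*}
Up to sign and modulo $\sigma$ and $\tau$, the half-differences are $(X-Y)(\sigma_1+\rho)=0$ and $(X+Y)(\sigma_1-\rho)=0$. Thus the $4\times4$ matrix $D$ of this system in $(\sigma,\tau,\sigma_1,\rho)$ has, up to a nonzero constant, the determinant
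\[
\det D=(X-Y)(X+Y)(2W-Z)\big(2W(W-Z)-(X-Y)^2\big).
\]

The four unknowns determine $\omega$ up to dependencies among the three facets of type $H$ at a corner. Therefore
\[
\dim S_v\le\dim\ker D+\#\{s\mid s_3=1,\ Z_s=0\}.
\]
The right-hand side is at most the order of vanishing at $w$ of the polynomial $\det D\cdot\prod_{s_3=1}Z_s$. This polynomial is a product of seven pairwise non-proportional linear forms and an irreducible quadric. So it is nonzero, and it vanishes to order at least $2$ only on a set of dimension at most $1$.
\end{proof}

\subsection{Caps with Two Flexes}

\begin{lemma}\label{lem:line}
Consider a proper cap in which $\{v,u_1,u_3,w_2,w_3\}$ and $\{u_2,u_3,u_4,w_2,w_3\}$ are bases of $\CC^5$. Then its $G$-fiber is not contained in $\cC_2$.
\end{lemma}

\begin{proof}
We move $w$ to the position $w=v+tu_1$ with $t$ small. For $t=0$ we get a cap with $H_k=G_k$ for all $k$. For $t\ne0$ we have $H_j=G_j$ exactly for $j\in\{1,4\}$. By continuity, $H_{k-1},H_k,L_k$ are independent, and they vanish on the well-defined vector
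\[
p_k=\bar u_k-\frac{H_k(\bar u_k)}{H_k(w_{k-1})}\,w_{k-1}-\frac{H_{k-1}(\bar u_k)}{H_{k-1}(w_k)}\,w_k .
\]
Let $j\in\{k-1,k\}$. Then $G_j(p_k)=0$ if and only if $H_j(\bar u_k)=0$. Since $\bar u_k,u_j,u_{j+1},w_j$ span $G_j$, this holds if and only if $H_j=G_j$. In particular, $p_1=\bar u_1$.

Suppose that $\dim S_v\ge2$ for all small $t\neq0$. For each such $t$ choose a stress $\omega\neq0$ with $\omega_{vG}=0$. The corner equation at $u_1$ gives $\omega_{u_1G}=0$. As $w,u_2,u_3,u_4$ are independent, $\omega$ vanishes at $G$. The corner equations at $u_2$ and $u_4$ then give
\[
\omega_{u_2G_2}=\omega_{u_4G_3}=0 .
\]
The neighbors of $v$, $\bar G$, $G_k$ and $\bar u_k$ have not moved, so the conclusion of Lemma~\ref{lem:local} still holds at these nodes. If $\omega_{vG_2}=0$, then $\omega$ vanishes successively at
\[
v,\ G_2,\ G_3,\ \bar u_3,\ \bar G,\ \bar u_2,\ \bar u_4,\ G_1,\ G_4,\ \bar u_1,
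\]
and finally at each $u_k$ because $H_{k-1},H_k,L_k$ are independent. So we may normalize $\omega_{vG_2}=1$. This determines the coefficients at $v$, $G_2$ and $G_3$ independently of $t$, and we have $\omega_{u_3G_2}\neq0$. By the corner equation at $u_3$, the nonzero ratio $G_2(p_3)/G_3(p_3)$ does not depend on $t$.

Let $B_2$ and $B_3$ be nonzero linear forms that vanish on $u_3,w_2,w_3$ and, respectively, on $u_2$ and on $u_4$. They are independent by the second basis condition. For $j=2,3$ we have $H_j=B_j(w)G_j-G_j(w)B_j$ up to scaling, and therefore
\[
G_j(p_3)=\frac{G_j(w)\,B_j(\bar u_3)}{B_j(w)}=\frac{t\,G_j(u_1)\,B_j(\bar u_3)}{B_j(v+tu_1)} .
\]
So $B_3(v+tu_1)/B_2(v+tu_1)$ is constant. Then a nonzero combination of $B_2$ and $B_3$ vanishes on $v$ and $u_1$, as well as on $u_3,w_2,w_3$. This contradicts the first basis condition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:caps}]
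The first bound follows from Lemma~\ref{lem:example}, since $\cC$ is irreducible.

Suppose that $\cC_2$ has a $47$-dimensional irreducible component $\cZ$ that meets $\cC^\circ$. The closure of $\cZ$ in the $\PP^3$-bundle has a closed image in $\cB$. If this image were all of $\cB$, then every fiber of the closure would have dimension at least $2$, contrary to Lemma~\ref{lem:example}. So the image has dimension at most $44$, and the closure is its full preimage. Thus $\cZ$ is a union of $G$-fibers. By symmetry, this holds for each of the six facets through $v$.

Starting from a proper cap in $\cZ$, we can therefore perturb $w_2$ on $G_2$ and $w_3$ on $G_3$ without leaving $\cZ\cap\cC^\circ$. Neither $G_2$ nor $G_3$ contains $\langle v,u_1,u_3\rangle$ or $\langle u_2,u_3,u_4\rangle$. So both hyperplanes map onto the $2$-dimensional quotients of $\CC^5$ by these subspaces, and a generic perturbation satisfies the hypothesis of Lemma~\ref{lem:line}. But its $G$-fiber lies in $\cZ\subset\cC_2$, a contradiction.
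\end{proof}

\section{The Dimension of the Realization Space}\label{sec:dimension}

\subsection{Two Stars That Touch}

We return to configurations, and keep Notation~\ref{not:flag}. For an incidence $(v,G)$ let
\[
N(v,G):=\St(v)\cap\St(G)=\{v,G,u_1,\dots,u_4,G_1,\dots,G_4\}.
\]

\begin{lemma}\label{lem:flag}
Let $N=N(v,G)$. Then $\dim K_N\le1$. If $K_N\ne0$, then a nonzero flex on $N$ has $\dot u_k\ne0$ for all $k$, and the four coefficients on $\{u_1,u_2\}\times\{G,G_1\}$ are coordinates on $S_N$.
\end{lemma}

\begin{proof}
If these four coefficients of a stress on $N$ are zero, then it vanishes successively at $u_1,u_2,G,G_1,v,G_2,u_3,G_3,u_4,G_4$. So $\dim S_N\le4$. Since $|N|=10$ and $|\Inc(N)|=43$, we have $\dim S_N=3+\dim K_N$. This proves the first and the last claim.

If a flex on $N$ has $\dot u_k=0$, then $G_k$ is spanned by vertices with velocity zero, so $\dot G_k=0$. Then $u_{k+1}$ lies on four independent facets with velocity zero, so $\dot u_{k+1}=0$. Continuing around the cycle, we find that all $u_j$ and $G_j$ have velocity zero, and then so do $v$ and $G$.
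\end{proof}

Let $F$ be the facet opposite to $G$ at $w$. The vertex of $F$ opposite to $w$ is $-v$. We consider the $3$-dimensional space $E:=\ker G/\langle w\rangle$. As $w\notin\St(v)$ and $G\notin\St(F)$, there are linear maps
\begin{equation}\label{eq:restrict}
K_v\to E^*,\quad\xi\mapsto\dot G_\xi\qquad\text{and}\qquad K_F\to E,\quad\eta\mapsto\dot w_\eta .
\end{equation}

\begin{lemma}\label{lem:pairing}
The kernels of the maps \eqref{eq:restrict} are $K_{N(v,\bar G)}$ and $K_{N(-v,F)}$. Moreover, there are nonzero numbers $c_{jk}$ such that
\begin{equation}\label{eq:pairing}
Q_\omega(\xi,\eta)=\omega_{wG}\,\dot G_\xi(\dot w_\eta)+\sum_{k=1}^4\ \sum_{j\in\{k,k+1\}}c_{jk}\,\omega_{u_jH_k}\,\dot G_\xi(u_j)\,H_k(\dot w_\eta)
\end{equation}
for all $U\subseteq\St(v)$, $\omega\in S_U$, $\xi\in K_U$ and $\eta\in K_F$.
\end{lemma}

\begin{proof}
The facets $H_{j-1},H_j,L_j$ are not moved by $\xi\in K_v$. They meet in an edge $u_ju_j'$, and $u_j'$ lies on no facet through $v$. So $\dot u_j$ is a multiple of $u_j'$. Similarly, the vertices $u_k,u_{k+1},w_k$ of the triangle $H_k\cap G_k$ are not moved by $\eta\in K_F$, so $\dot H_k$ is a multiple of $G_k$. The flex equations for $(u_j,G)$ and $(w,H_k)$ determine the factors:
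\[
(\dot u_j)_\xi=-\frac{\dot G_\xi(u_j)}{G(u_j')}\,u_j',\qquad (\dot H_k)_\eta=-\frac{H_k(\dot w_\eta)}{G_k(w)}\,G_k .
\]
In particular, $\dot G_\xi=0$ implies that $\xi$ is a flex on $\St(v)\setminus\{G,u_1,\dots,u_4\}=N(v,\bar G)$. The statement about the second kernel is dual.

The only incidences between $\St(v)$ and $\St(F)$ are $(w,G)$ and the eight pairs $(u_j,H_k)$ with $j\in\{k,k+1\}$. To see this in \eqref{eq:standard}, take $v=\be_1$ and $w=\be_2$. Then $G$ and $F$ have the normals $\be_2\pm\be_1$, and the $H_k$ have the normals $\be_2\pm\be_3$ and $\be_2\pm\be_4$. Now \eqref{eq:pairing} follows, with $c_{jk}=G_k(u_j')/\big(G(u_j')\,G_k(w)\big)$.
\end{proof}

\subsection{The Upper Bound}

We can now prove our main theorem.

\begin{theorem}[Purity of the configuration variety]\label{thm:pure}
Every irreducible component of $\cX$ has dimension $48$. Thus the $144$ incidence equations of the 24-cell form a complete intersection locally at every configuration, and in particular at every convex realization.
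\end{theorem}

\begin{proof}
Each component has dimension at least $192-144=48$. Suppose that some component has dimension at least $49$. Let $\cY$ be a smooth dense open subset of it on which $\dim K_U$ is constant for every set $U$ of nodes. Fix $x\in\cY$, and put $T=T_x\cY$ and $T_n=T\cap K_n$.

\emph{Step 1: $\dim T_n\ge3$ for every node $n$.}
By symmetry and duality we have a map $\pi_n\colon\cY\to\cC^\circ$ for every node $n$. The kernel of its differential is $T_{-n}$, so
\[
\dim T_{-n}\ge49-\dim\pi_n(\cY).
\]
Since $\dim\cC=48$, we get $\dim K_n\ge\dim T_n\ge1$ for all $n$. Hence all the images $\pi_n(\cY)$ lie in $\cC_1$. By Proposition~\ref{prop:caps} this gives $\dim T_n\ge2$ for all $n$. Hence all the images lie in $\cC_2\cap\cC^\circ$, and the same proposition gives $\dim T_n\ge3$.

\emph{Step 2: There is no nonzero flex on any of the sets $N(v,G)$.}
Suppose that there is one. We choose the notation such that it is a flex $\zeta$ on $N=N(v,G_1)$. By Lemma~\ref{lem:flag}, with the roles of $G$ and $G_1$ interchanged, it moves $u_1$ and $u_2$. So $\dot G_\zeta(u_1)$ and $\dot G_\zeta(u_2)$ are nonzero, whereas $\dot G_\zeta(u_3)=\dot G_\zeta(u_4)=0$.

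By the same lemma there is a stress $\omega\in S_N$ with $\omega_{u_1G_1}=1$ and $\omega_{u_2G_1}=\omega_{u_1G}=\omega_{u_2G}=0$. It vanishes at $G$ and at $u_2$, but not at $u_1$. As $H_4$ and $H_1$ are adjacent to $G$, both $\omega_{u_1H_4}$ and $\omega_{u_1H_1}$ are nonzero. The Constant Rank Criterion and \eqref{eq:pairing} yield
\[
(\alpha H_4+\beta H_1)(\dot w_\eta)=0\qquad\text{for all }\eta\in T_F,
\]
with $\alpha,\beta\ne0$. Interchanging $u_1$ and $u_2$, we get the same for a form $\alpha'H_2+\beta'H_1$ with $\alpha',\beta'\neq0$. These two forms are independent on $E$, because $G,H_4,H_1,H_2$ are independent. So the image of $T_F$ in $E$ has dimension at most $1$. By Lemmas~\ref{lem:flag} and~\ref{lem:pairing}, the kernel also has dimension at most $1$. This contradicts Step~1.

\emph{Step 3: Every stress is zero.}
Let $\omega\in S$, and let $(w,G)$ be any incidence. It determines $v$ and $F$ as above. By Steps 1 and 2 and Lemma~\ref{lem:pairing}, the maps $T_v\to E^*$ and $T_F\to E$ are bijective. The Constant Rank Criterion for $U=\St(v)$ and \eqref{eq:pairing} now say that
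\[
\omega_{wG}\,\mathrm{id}_E+\sum_{j,k}c_{jk}\,\omega_{u_jH_k}\;u_j\otimes H_k
\]
is the zero endomorphism of $E$. Each $u_j\otimes H_k$ in this sum has trace $H_k(u_j)=0$. Taking the trace, we obtain $3\,\omega_{wG}=0$.

Thus $S=0$, and $49\le\dim T\le\dim K=48$, which is absurd.
\end{proof}

\subsection{Near the Regular Realization}

Real projective transformations act on the real points of $\cX$. So the local structure of $\RC{\cell}$ is the same at all realizations that are projectively equivalent to a regular one.

\begin{theorem}\label{thm:regular}
Every regular realization has a neighborhood in $\RC{\cell}$ in which the realizations with a Jacobian of full rank are dense. In particular, the local dimension is $48$ at every point of this neighborhood.
\end{theorem}

\begin{proof}
We verify the Index Criterion at the standard realization, viewing $\R^4$ as the quaternions.

\emph{The stresses.} We color the nodes with $\Z/3$. The vertices $\pm1,\pm i,\pm j,\pm k$, which form the group $Q_8$, get color $0$. The other vertices get color $1$ or $2$, for an even or odd number of minus signs. The facet normals in $Q_8(1+i)$, $Q_8(1+j)$ and $Q_8(1+k)$ get the colors $0$, $1$ and $2$. The facet with normal $\ba$ has the two vertices $\frac12(\ba\pm\bd_m)$ of color $m$, where $\ba,\bd_0,\bd_1,\bd_2$ are pairwise orthogonal. Dually, each vertex $\bv$ lies on two facets of each color, whose normals add up to $2\bv$.

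Hence each real $3\times3$ matrix $M$ with zero row and column sums defines a stress, which has the coefficient $M_{ml}$ for a vertex of color $m$ on a facet of color $l$. These are all real stresses, as $J$ has rank at least $140$ by the proof of \cite[Theorem~5.7]{RSZ}.

\emph{Some flexes.} Let $I$ be one of the six maps given by left or right multiplication by $i$, $j$ or $k$. For $\ba=1+i$ we have $\bd_0=1-i$, $\bd_1=j+k$ and $\bd_2=j-k$, and
\[
(i\ba,\ j\ba,\ k\ba)=(-\bd_0,\ \bd_2,\ \bd_1),\qquad(\ba i,\ \ba j,\ \ba k)=(-\bd_0,\ \bd_1,\ -\bd_2).
\]
Now apply left multiplications by $Q_8$ and the automorphism $i\mapsto j\mapsto k\mapsto i$, all of which preserve the vertex colors. We find that $I\ba=\pm\bd_{\kappa_I(l)}$ for each normal $\ba$ of color $l$, where $\kappa_I$ runs through the six permutations $l\mapsto h\pm l$ of $\Z/3$. For $\alpha\in\R^3$ define
\[
\dot\bv=\alpha_m\,I\bv,\qquad\dot\ba=\alpha_{\kappa_I(l)}\,I\ba
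\]
for vertices of color $m$ and normals of color $l$. This is a flex $\xi(I,\alpha)$, since for an incident pair
\[
\dot\bv^t\ba+\bv^t\dot\ba=(\alpha_{\kappa_I(l)}-\alpha_m)\,\bv^tI\ba,
\]
and $\bv^tI\ba=0$ unless $m=\kappa_I(l)$.

\emph{The quadratic form.} The sum of $\ba\ba^t$ over a color class is $4$ times the identity. So the sum of $(I\ba)^t(I'\ba)$ over the class is $16$ for $I=I'$, and $0$ otherwise. For the flex $\xi=\sum_I\xi(I,\alpha^I)$ this gives
\[
-\tfrac12Q_\omega(\xi,\xi)=\sum\omega_{vF}\,\dot\bv^t\dot\ba=16\sum_Iq_I(\alpha^I),\qquad q_I(\alpha):=\sum_{m,l}M_{ml}\,\alpha_m\alpha_{\kappa_I(l)} .
\]
As $M$ may be replaced by $-M$, it suffices to show that for $M\neq0$ at least four of the six forms $q_I$ take a positive value.

Let $\varepsilon\in\CC$ be a primitive third root of unity. Write $M_{ml}=\re(\mu\varepsilon^{m-l}+\nu\varepsilon^{m+l})$ with $\mu,\nu\in\CC$ not both zero, and put $z=\sum_m\alpha_m\varepsilon^m$. The six forms are
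\[
\re(\mu\varepsilon^h)|z|^2+\re(\nu\varepsilon^{-h}z^2)\qquad\text{and}\qquad\re(\nu\varepsilon^h)|z|^2+\re(\mu\varepsilon^{-h}z^2)\qquad(h\in\Z/3).
\]
Their maxima on $|z|=1$ are $\re(\mu\varepsilon^h)+|\nu|$ and $\re(\nu\varepsilon^h)+|\mu|$. If $|\mu|\neq|\nu|$, then all three numbers of one kind and at least one of the other kind are positive. If $|\mu|=|\nu|$, then at least two of each kind are positive.
\end{proof}

\begin{corollary}[The dimension of the realization space of the 24-cell]\label{cor:dim}
We have
\[
\dim\RC{\cell}=48=\mathrm{NG}(\cell).
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:pure}, the real points of $\cX$ form a set of dimension at most $48$. The lower bound is \cite[Corollary~5.9]{RSZ}, and it also follows from Theorem~\ref{thm:regular}.
\end{proof}

\section{A Negative Result}\label{sec:negative}

By Theorem~\ref{thm:regular}, local dimensions cannot tell a neighborhood of a regular realization from a manifold. However, the \emph{symmetric} realizations in such a neighborhood form a set that is not pure.

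In this section $x^*$ denotes the regular realization with the vertices $\pm\be_i\pm\be_j$. Let $\Lambda\cong(\Z/2)^3$ be the group of sign changes of the last three coordinates. It acts on $\R^4$, and as a symmetry group of $x^*$ it permutes the nodes. Combining both, we get an orthogonal action on $\R^{192}$ that preserves $\RC{\cell}$ and fixes $x^*$.

\begin{proposition}\label{prop:fixed}
Locally at $x^*$, the fixed point set of $\Lambda$ in $\RC{\cell}$ is homeomorphic to a neighborhood of the origin in $\R^6\times\Sigma$, where $\Sigma\subset\R^3$ is the union of a plane and a line that meet only in the origin.
\end{proposition}

\begin{proof}
We give the point $(t,\mathbf{x})\in\R\times\R^3$ the homogeneous coordinates $(\tau,\tau';\mathbf{y})=(1-t,1+t;2\mathbf{x})$. Then $x^*$ has six top vertices $(0,1;\pm\be_i)$, six bottom vertices $(1,0;\pm\be_i)$ and twelve middle vertices $(1,1;\pm2\be_j\pm2\be_k)$. In a symmetric realization, a vertex that is fixed by the $i$th sign change has $y_i=0$, and the equation of a facet that is fixed by it does not involve $y_i$.

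The $6$-dimensional group $\big(\mathrm{GL}_2(\R)\times(\R^*)^3\big)/\R^*$ of projective transformations commutes with $\Lambda$. For each symmetric realization near $x^*$, a unique element near the identity, depending continuously on the realization, produces the following normal form. The top and the bottom facet are $\tau=0$ and $\tau'=0$, and their vertices are
\[
(0,1;\pm\be_i)\qquad\text{and}\qquad(q_i,0;\pm\be_i),\qquad\text{where }q_1q_2q_3=1 .
\]
This accounts for the factor $\R^6$. In the normal form, the other $6+8+8$ facets have the equations
\[
\pm y_i=\frac{\tau}{q_i}+\tau',\qquad
\sum_i\pm y_i=\tau'+\Big(\alpha+\sum_i\frac1{q_i}\Big)\tau,\qquad
\sum_i\pm q_iy_i=\tau+\Big(\beta+\sum_iq_i\Big)\tau'
\]
for some $\alpha,\beta\in\R$. The point $x^*$ corresponds to $q_i=1$ and $\alpha=\beta=0$.

The only remaining condition is that the six facets at each middle vertex have a common point. Let $\{i,j,k\}=\{1,2,3\}$. By symmetry it suffices to consider the middle vertex with $y_i=0$, $y_j=\tau/q_j+\tau'$ and $y_k=\tau/q_k+\tau'$. For it, the equations of the second and third kind become $\tau'=(\alpha+1/q_i)\tau$ and $\tau=(\beta+q_i)\tau'$. They have a nonzero solution if and only if
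\[
\alpha q_i^2+\alpha\beta q_i+\beta=0\qquad(i=1,2,3).
\]
If $q_i\ne q_j$ for some $i,j$, then subtracting gives $\alpha(q_i+q_j+\beta)=0$. Near $x^*$ this forces $\alpha=\beta=0$. Otherwise all $q_i$ equal $1$, and the condition is $(1+\alpha)(1+\beta)=1$. So the solution set is the union of the surface $\{\alpha=\beta=0\}$ and the curve $\{q_1=q_2=q_3=1,\ (1+\alpha)(1+\beta)=1\}$, which meet only in $x^*$. All solutions near $x^*$ satisfy the strict inequalities, so they are realizations.
\end{proof}

We use the following theorem of P.~A.~Smith, see \cite[Chapter~III, \S7]{Bredon}: \emph{If a finite $2$-group acts on a compact finite-dimensional metric space with the mod $2$ \v{C}ech cohomology of a sphere, then the fixed point set is empty or has the mod $2$ \v{C}ech cohomology of a sphere.} For compact semi-algebraic sets we may use ordinary homology instead.

\begin{theorem}\label{thm:nonmanifold}
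The realization space $\RC{\cell}$ is not a topological manifold. More precisely, at each realization that is projectively equivalent to a regular one, its mod $2$ local homology differs from that of $\R^n$ for every $n$.
\end{theorem}

\begin{proof}
It suffices to consider $x^*$. Let $\mathcal{L}$ be the intersection of $\RC{\cell}$ with a small sphere around $x^*$. This is a compact semi-algebraic set on which $\Lambda$ acts. By the local conic structure theorem \cite[Theorem~9.3.6]{BCR}, the realization space and its fixed point set are locally the cones over $\mathcal{L}$ and over $\mathcal{L}^\Lambda$.

If the local homology at $x^*$ were that of $\R^n$, then $\mathcal{L}$ would have the mod $2$ homology of a sphere. By Smith's theorem, the same would hold for the nonempty set $\mathcal{L}^\Lambda$. But by Proposition~\ref{prop:fixed}, this set has the homology of the join $S^5*(S^1\sqcup S^0)$. Its reduced homology therefore has rank $2$ in degree $6$ and rank $1$ in degree $7$.
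\end{proof}

\section{Consequences for Other Models}

The results carry over to the models discussed in \cite[Section~6]{RSZ}. Let $\mathcal{R}(\cell)\subset\R^{96}$ be the space of vertex coordinates of all realizations, centered or not. Richter-Gebert's model $\mathcal{RG}(\cell)$ is the subset obtained by fixing five vertices that are affinely independent in every realization \cite{RG}.

\begin{corollary}
The spaces $\mathcal{R}(\cell)$ and $\mathcal{RG}(\cell)$ have the dimensions $48$ and $28$. Neither is a topological manifold at a point that represents a regular 24-cell.
\end{corollary}

\begin{proof}
The space $\mathcal{R}(\cell)$ is covered by translates of an open subset that is semi-algebraically homeomorphic to $\RC{\cell}$. So Corollary~\ref{cor:dim} and Theorem~\ref{thm:nonmanifold} apply to it. Moreover, it is the product of $\mathcal{RG}(\cell)$ and the affine group of $\R^4$, which is a manifold of dimension $20$.
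\end{proof}

Finally, the six vertices $\be_1,\dots,\be_4$ and $\pm\frac12(1,1,1,1)$ of the standard realization form a projective frame. Fixing them gives a local model for the realizations modulo projective transformations, and $\mathcal{R}(\cell)$ is locally the product of this model and $\R^{24}$. So near the regular 24-cell this model is pure of dimension $24$, and it is not a topological manifold either.

\end{document}
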